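\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\length}{length}

\title{Normal forms for quasi-elliptic surfaces and for Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

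\begin{document}

\begin{abstract}
Katsura and Sch\"utt found normal forms for quasi-elliptic Enriques surfaces. We extend them to all quasi-elliptic surfaces, in characteristics $2$ and $3$, and to all genus one fibrations on Enriques surfaces, in any characteristic. In the quasi-elliptic case the multiple fibres, the canonical divisor and the torsion at the wild fibres can be read off from the equation. This answers a question of Dolgachev.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A genus one fibration with a section is governed by its Weierstrass equation. Without a section, and especially in the presence of wild fibres, it is much harder to pass between equations and invariants. Katsura and Sch\"utt \cite[Theorem~1.1]{KS} achieved this for quasi-elliptic Enriques surfaces in characteristic $2$. We shall show that either of the two hypotheses, Enriques and quasi-elliptic, can be dropped.

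Let $k$ be an algebraically closed field of characteristic $p$. A \emph{genus one curve} is a regular, projective, geometrically integral curve of arithmetic genus one; it is \emph{quasi-elliptic} if it is not smooth, which forces $p\in\{2,3\}$. A genus one fibration $f\colon S\to B$ is always the relatively minimal smooth projective model of its generic fibre. In the quasi-elliptic case we use the additive polynomials
\begin{equation}\label{eq:Phi}
\begin{array}{llll}
p=2:& q=4,& \alpha=(\alpha_1,\alpha_2,\alpha_3),&
\Phi_\alpha=y^2+tx^4+t\alpha_1^2x^2+\alpha_2y+\alpha_3x,\\[2pt]
p=3:& q=3,& \alpha=(\alpha_2,\beta_2),&
\Phi_\alpha=y^3+tx^3+\alpha_2x+\beta_2y.
\end{array}
\end{equation}
The indices are weights: $g\cdot\alpha$ is obtained by multiplying each entry of weight $i$ by $g^i$. We always assume that the linear part of $\Phi_\alpha$ is non-zero. We call $\alpha$ \emph{minimal} at a point with uniformizer $\pi$ if $\alpha$ is integral there and $\pi^{-1}\cdot\alpha$ is not. Forms in $k[s,t]$ are identified with polynomials by setting $s=1$, forms of negative degree are zero, and $S_\infty$ denotes the fibre at $s=0$.

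\begin{theorem}\label{thm:main}
The quasi-elliptic fibrations $f\colon S\to\PP^1$ are exactly those given by
\begin{align}
y^2+g^2\alpha_2y&=tx^4+tg^2\alpha_1^2x^2+g^3\alpha_3x+t^3c^4 &&(p=2),\label{eq:nf2}\\
y^3+tx^3+t^2c^3&=-g^2(\alpha_2x+\beta_2y) &&(p=3),\label{eq:nf3}
\end{align}
where, for some integers $\chi\geq1$ and $n\geq0$,
\begin{enumerate}
\item each entry of $\alpha$ of weight $i$ is a form of degree $i\chi-1$, and $\alpha$ is everywhere minimal;
\item $g\neq0$ and $c$ are forms of degrees $n$ and $\chi+n-2$;
\item at every root $b$ of $g$, the constant $\delta_b$ defined below is non-zero.
\end{enumerate}
One has $\chi(\cO_S)=\chi$, the multiple fibres $pF_b$ lie exactly above the roots of $g$, and
\[
K_S\sim(\chi-2)S_\infty+(p-1)\sum_b\ord_b(g)F_b .
\]
The fibration determines $\alpha$ and $g$ up to scaling by constants, and then $c$ up to finitely many choices.
\end{theorem}

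Here $\delta_\infty=c(\infty)^q$. For $b\in k$ we put $\lambda=b^{1/p}$ and $g'=dg/dt$, and evaluate at $b$:
\begin{equation}\label{eq:delta}
\delta_b=\begin{cases}
c^4+g'^2(\lambda\alpha_2+\lambda^2\alpha_1^2)c^2+g'^3(\lambda\alpha_3+\lambda^2\alpha_1\alpha_2)c&(p=2),\\
c^3+g'^2(\lambda\alpha_2+\lambda^2\beta_2)c&(p=3).
\end{cases}
\end{equation}
At $0$, at $\infty$ and at the multiple roots of $g$, condition (iii) simply says that $c$ does not vanish. Enriques surfaces are the single case $(p,\chi,n)=(2,1,2)$. There \eqref{eq:nf2} is the equation of \cite[Theorem~11.1]{KS}, and \cite[Theorem~1.1]{KS} results from normalizing $g$ and $c$. Even in that case, (iii) amends the condition given in \cite{KS} for double fibres in general position; see Remark~\ref{rem:KS}.

Theorem~\ref{thm:main} rests on a result valid over any base curve.

\begin{theorem}\label{thm:base}
Let $f\colon S\to B$ be a quasi-elliptic fibration. For any $t\in k(B)$ which is not a $p$-th power, the generic fibre has an equation
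\begin{equation}\label{eq:nf}
\Phi_\alpha(x,y)+t^{q-1}c^q=0
\end{equation}
over $k(B)$. Given $b\in B$, take for $t$ a uniformizer at $b$, scale $x,y$ so that $\alpha$ is minimal at $b$, and put $m_b=\max(0,-\ord_bc)$. Then $m_b$ is independent of the choices, and the following hold.
\begin{enumerate}
\item The fibre at $b$ is multiple if and only if $m_b>0$. It then has the form $pF_b$, and for $j\geq1$ the line bundle $\cO_{jF_b}(F_b)$ is trivial if and only if $j<m_b$.
\item The torsion of $R^1f_*\cO_S$ at $b$ is
\[
\bigoplus_{i=0}^{p-2}k[t]/\bigl(t^{\lfloor (m_b+i)/p\rfloor}\bigr),
\]
of length $\lfloor(p-1)m_b/p\rfloor$. In particular, the fibre is wild if and only if $m_b\geq2$.
\item Let $f_J\colon J\to B$ be the relative Jacobian and $\mathcal L=f_{J*}\omega_{J/B}$. Then $\chi(\cO_S)=\deg\mathcal L$ and
\[
\omega_S\cong f^*(\omega_B\otimes\mathcal L)\otimes\cO_S\Bigl((p-1)\sum_bm_bF_b\Bigr).
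\]
\end{enumerate}
\end{theorem}

We call $m_b$ the \emph{conductor} at $b$, and $\sum m_bb$ the conductor of $f$. Equations of quasi-elliptic curves over a field are due to Queen \cite{Que}. The groups of torsors were studied by Lang \cite{Lang} for $p=3$, and in \cite[Section~4.8]{CDL} and \cite{Dol}. In the introduction of \cite{Dol}, Dolgachev poses the problem of computing the length of the torsion from the equation of a torsor, and of comparing it with Raynaud's description by the infinitesimal neighbourhoods $jF_b$ (see \cite[Section~4.2]{CDL}). Parts (i) and (ii) do this. For example, the torsor $y^3+x+tx^3=t^{2-3m}$, $m\geq1$, has torsion of length $\lfloor2m/3\rfloor$ at $t=0$.

As an application, we describe the torsors above a given Jacobian.

\begin{theorem}\label{thm:torsors}
Let $J\to B$ be a quasi-elliptic fibration with a section, and let $G$ be an effective divisor of degree $n$ on $B$.
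\begin{enumerate}
\item There is a torsor of $J$ with conductor $G$.
\item If $B=\PP^1$ and $\chi=\chi(\cO_J)$, then the torsors with conductor at most $G$ form a group, namely the quotient of the space of forms $c$ of degree $\chi+n-2$ by a finite subgroup. Those with conductor $G$ form a dense open subset.
\end{enumerate}
\end{theorem}

Over $\PP^1$, the torsors with $\nu$ multiple fibres of prescribed conductors thus form an irreducible family of dimension $\chi+n+\nu-1$. For Enriques surfaces this gives the dimensions $4$ and $3$ of \cite[Theorem~1.2]{KS}.

Finally, we keep the Enriques surface and allow any fibration. The nodal case of this problem is left to future work in \cite[Section~5]{KS}.

\begin{theorem}\label{thm:enr}
Let $S$ be an Enriques surface in any characteristic. For a suitable coordinate $t$ and some $e\in\{1,2\}$, any given genus one fibration on $S$ has an equation of the following form, whose coefficients are polynomials in $t$ of degree at most the index.
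\begin{enumerate}
\item If $K_S\not\sim0$, then
\begin{equation}\label{eq:tame}
y^2+t(l_{1-e}x^2+m_1x+tn_{e-1})y
=t(a_{4-2e}x^4+tb_{2-e}x^3+tc_2x^2+t^2d_ex+t^2h_{2e}),
\end{equation}
where $a_{4-2e}$ and $h_{2e}$ have degree equal to the index and non-zero constant term.
\item If $K_S\sim0$, so that $p=2$, then, with $\xi=x^2+\lambda tx+t$ and $\lambda\in k$,
\begin{equation}\label{eq:wild}
\begin{split}
&y^2+\bigl(t(\lambda+tl_{1-e})\xi+t^3(m_0x+n_e)\bigr)y\\
&\qquad=t(1+ta_{4-2e})\xi^2+t^3\bigl(n_e(0)+tb_{2-e}\bigr)x\xi+t^4c_2\xi+t^6(d_ex+h_{2e}).
\end{split}
\end{equation}
\end{enumerate}
One can take $e=2$ if the fibration has a smooth rational bisection.

Conversely, suppose that such an equation defines a genus one curve in $\PP(1,1,2)$ over $k(t)$. Then it defines an Enriques surface if and only if its relative Jacobian is not the product of $\PP^1$ with an elliptic curve.
\end{theorem}

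The two normal forms of \cite[Theorem~1.1]{KS} are subfamilies of \eqref{eq:tame} and \eqref{eq:wild} with $e=2$. Double plane models of Enriques surfaces are classical: see \cite{Hor} and the recent treatment in \cite{RUZ} over $\mathbb C$, and \cite{CD}, \cite[Chapter~3]{CDL} in all characteristics. In particular, the shape of \eqref{eq:tame} is not new. The point of Theorem~\ref{thm:enr} is that the equations are adapted to an arbitrary given fibration, tame or wild, and come with an exact converse.

\subsection*{Organization of the paper}
Sections~\ref{s:basics} and~\ref{s:critical} express the invariants of a double or triple fibre through the order of one differential form, in any characteristic. Sections~\ref{s:eq} and~\ref{s:nf} derive \eqref{eq:nf} and its Jacobian. In Section~\ref{s:sing} the order of the form is computed by a single substitution. The remaining four sections prove the theorems.

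\section{Basics on multiple fibres}\label{s:basics}

Let $R=k[[t]]$ and $K=k((t))$, with valuation $\ord$. Let $C$ be a genus one curve over $K$ and $\cX$ its minimal regular model. The special fibre is $nF$, where $F$ is one of Kodaira's configurations. A generator $\omega$ of $H^0(C,\omega_C)$ is a rational section of $\omega_{\cX/R}$. This sheaf has degree zero on all fibre components, so
\[
\Div(\omega)=r(\omega)F
\]
for an integer $r(\omega)$. Any prime divisor $E$ above $t=0$ on a normal model of $C$, proper or not, appears on a succession of point blow-ups of $\cX$. Hence
\begin{equation}\label{eq:discr}
\ord_E(\omega)\geq r(\omega)\ord_E(t)/n.
\end{equation}

Suppose that $C$ has a closed point of degree $n$. We denote both the point and its closure by $\Gamma$, and put $L(i\Gamma)=H^0(C,\cO(i\Gamma))$. As $\Gamma\cdot F=1$, the curve $\Gamma$ is regular and meets $F$ in a smooth point $\pp$. Let $\Theta$ be the component through $\pp$ and $v=\ord_\Theta$, so that $v(t)=n$.

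\begin{lemma}\label{lem:van}
Let $i\geq1$ and $j\in\mathbb Z$.
\begin{enumerate}
\item If a line bundle $N$ on $F$ has degree at most $1$ on every effective subdivisor of $F$, then each non-zero section of $N$ has only finitely many zeroes.
\item $H^1(\cX,\cO(i\Gamma+jF))=0$, and $H^0(\cX,\cO(i\Gamma+jF))$ surjects onto $H^0(F,\cO_F(i\Gamma+jF))$, which has dimension $i$.
\item For $0\neq\varphi\in L(\Gamma)$, the vertical part of $\Div(\varphi)$ is $v(\varphi)F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Ramanujam's argument. Let $Z<F$ be a maximal divisor on which the section vanishes. We obtain a section of $N(-Z)|_{F-Z}$ which vanishes on no component, so $Z\cdot(F-Z)\leq1$. If $Z\neq0$, then $Z\cdot(F-Z)=-Z^2$ is positive and even. Hence $Z=0$.

By (i) and duality, $H^1(F,\cO_F(i\Gamma+jF))=0$ for all $j$. Filtering $\cO_{nF}$ and using Nakayama's lemma and Riemann--Roch, we get (ii). For (iii), take the largest $j$ such that $\varphi$ is a section of $\cO(\Gamma-jF)$, and apply (i) to its restriction to $F$.
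\end{proof}

The \emph{polar part} of $\varphi\in L(i\Gamma)$ is the induced rational section of $\cO_\cX(i\Gamma)|_\Gamma$. We denote its order at $\pp$ by $\pol(\varphi)$. If $\varphi\in L(\Gamma)\setminus K$ has divisor $\Gamma'-\Gamma+v(\varphi)F$, then
\begin{equation}\label{eq:pol}
\pol(\varphi)=v(\varphi)+\Gamma\cdot\Gamma'.
\end{equation}

\section{Critical equations}\label{s:critical}

We consider polynomials $H\in R[x,y]$ of two kinds:
\[
\begin{array}{lll}
(n,q)=(2,4):& H=y^2+P(x)y-Q(x),\ \deg P\leq2,\ \deg Q\leq4,&\text{weights }(2,1,3),\\[2pt]
(n,q)=(3,3):& H\text{ of degree }3,&\text{weights }(3,1,2).
\end{array}
\]
The weights are those of $(t,x,y)$. Following Cremona, Fisher and Stoll \cite[Section~5]{CFS}, we call $H$ \emph{critical} if all its monomials $t^ix^jy^l$ have weight at least $6$, and if $y^n$, $tx^q$ and $t^{q-1}$ occur. We assume that $H$ defines a genus one curve $C$ in $\PP(1,1,2)$, resp.\ $\PP^2$. Its dualizing sheaf is generated by the \emph{standard form} $\omega=dx/H_y=-dy/H_x$.

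\begin{proposition}\label{prop:critical}
If $H$ is critical, then the special fibre of $\cX$ has multiplicity $n$, and $m=-r(\omega)$ is positive. Moreover,
\[
H^1(\cX,\cO_\cX)\cong R\oplus\bigoplus_{i=0}^{n-2}R/\bigl(t^{\lfloor(m+i)/n\rfloor}\bigr),
\]
and $\cO_{jF}(F)$ is trivial if and only if $j<m$.
\end{proposition}

\begin{proof}
As in \cite[Lemma~5.2]{CFS}, the curve has no $K$-point. Indeed, for $x,y\in K$ the least of the orders of $y^n$, $tx^q$, $t^{q-1}$ is attained only once. The order of a monomial $t^ix^jy^l$ of $H$ is at least the convex combination of these three orders with coefficients $l/n$, $j/q$, $1-l/n-j/q$, and it is larger if the weight exceeds $6$. So a single monomial has least order. At infinity, $\tau=y/x^{q/n}$ satisfies an Eisenstein equation of degree $n$. Hence the divisor at infinity is a point $\Gamma$ of degree $n$ with uniformizer $\tau$. The multiplicity of the fibre divides $n$, and it is not $1$ by Hensel's lemma. Thus Section~\ref{s:basics} applies.

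Consider the projective model over $R$ defined by $H$. On it, $\Gamma=\operatorname{Spec}R[\tau]$ is a Cartier divisor, $x$ generates $\cO(\Gamma)$ along $\Gamma$, and $\omega$ generates the relative dualizing sheaf. By adjunction, the residue of $x\omega$ generates $\omega_{\Gamma/R}$. This residue only depends on the generic fibre. Adjunction on $\cX$ therefore gives $\pol(x)+r(\omega)=0$, so
\begin{equation}\label{eq:polx}
\pol(x)=m,\qquad\text{and}\quad\pol(y)=m+1\ \text{ if }n=3.
\end{equation}

Now pass to the coordinates
\[
(x',y')=(t/x,\,ty/x^2)\quad(n=2),\qquad (x',y')=(y/x,\,t/x)\quad(n=3).
\]
The new equation $x'^4H/t^2$, resp.\ $y'^3H/t^2$, is again critical, and its standard form is $\pm\omega$. Its divisor at infinity is the horizontal zero divisor $\Gamma'$ of $x$. We apply \eqref{eq:pol} and \eqref{eq:polx} to $x$ along $\Gamma$ and to $t/x$ along $\Gamma'$:
\[
m=v(x)+\Gamma\cdot\Gamma',\qquad m+n-2=n-v(x)+\Gamma\cdot\Gamma'.
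\]
Thus $v(x)=1$ and $m\geq1$. For $n=3$, the same conclusion for $x'$ gives $v(y)=2$.

Since the orders of $1,x$, resp.\ $1,x,y$, are distinct modulo $n$, these functions form an $R$-basis of $H^0(\cX,\cO(\Gamma))$ by Lemma~\ref{lem:van}(iii). By Lemma~\ref{lem:van}(ii), $H^1(\cX,\cO_\cX)$ is the cokernel of $H^0(\cX,\cO(\Gamma))\to H^0(\Gamma,\cO_\Gamma(\Gamma))$. In a suitable trivialization this is
\[
R[\tau]\Big/\sum_{i=0}^{n-2}R\,\tau^{m+i}.
\]
The elements $\tau^{m+i}/t^{\lfloor(m+i)/n\rfloor}$ have distinct $\tau$-orders between $0$ and $n-1$. So they are part of an $R$-basis of $R[\tau]$, and the formula follows.

Finally, by Lemma~\ref{lem:van}(ii), the sections of $\cO_{jF}(-F)$ are the restrictions of those $\varphi\in L(\Gamma)$ with $v(\varphi)\geq1$ and $\pol(\varphi)\geq j+1$. By Lemma~\ref{lem:van}(i), such a section is a trivialization exactly if $v(\varphi)=1$. In that case the coefficient of $x$ in $\varphi$ is a unit, so $\pol(\varphi)=m$. This proves the last claim.
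\end{proof}

\section{Additive equations and the relative Jacobian}\label{s:eq}

From here until Section~\ref{s:torsors}, let $p$ and $q$ be as in \eqref{eq:Phi}. The field $K$ is $k(B)$ or one of its completions, and $t\in K$ is not a $p$-th power. Every $h\in K$ can be written uniquely as
\begin{equation}\label{eq:dec}
h=h_{[0]}^{\,p}+t\,h_{[1]}^{\,q}+t^{q-1}h_{[2]}^{\,q}.
\end{equation}
At a point where $t$ is \'etale, $h$ is integral if and only if all $h_{[i]}$ are.

The first lemma is a variant of Queen's equations \cite{Que}; for $p=2$ compare \cite[Section~4]{KS}.

\begin{lemma}\label{lem:queen}
The quasi-elliptic curves over $K=k(B)$ are exactly the curves $\Phi_\alpha(x,y)+E=0$ with $E\in K$.
\end{lemma}

\begin{proof}
The non-smooth locus of a quasi-elliptic curve is one point $\Gamma$, purely inseparable of degree $p$; see \cite{BM3}. Its residue field is thus $K(\tau)$ with $\tau^p=t$.

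Let $p=2$. Choose $x\in L(\Gamma)\setminus K$, and $y\in L(2\Gamma)$ such that $y/x^2$ has value $\tau$ at $\Gamma$. This is possible because $H^1(C,\cO(\Gamma))=0$. By Riemann--Roch there is a relation
\[
y^2+(u_2x^2+u_1x+u_0)y=w_4x^4+\dots+w_0 .
\]
Evaluation at $\Gamma$ gives $\tau^2+u_2\tau=w_4$, and non-smoothness at $\Gamma$ gives $u_1\tau=w_3$. Hence $w_4=t$ and $u_2=u_1=w_3=0$. Write $w_2=\mu^2+t\alpha_1^2$ and replace $y$ by $y+\mu x$.

Let $p=3$. The polar parts of $L(\Gamma)$ form a $K$-plane $W$ in a one-dimensional $K(\tau)$-vector space. Since $W\cap\tau^{-1}W\neq0$, there is a basis $1,x,y$ of $L(\Gamma)$ with $y/x=-\tau$ at $\Gamma$. The resulting plane cubic has leading form $y^3+tx^3$. By non-smoothness, its quadratic part vanishes at the point $\Gamma$ of degree $3$, so it is zero.

Conversely, the affine curve $\Phi_\alpha+E=0$ is smooth. Its closure has arithmetic genus one, and the Cartier divisor at infinity is the reduced, non-smooth point $\operatorname{Spec}K(\tau)$. So the closure is regular and connected, also over the separable closure of $K$, and is a quasi-elliptic curve.
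\end{proof}

The affine curve $\Phi_\alpha+E=0$ is a torsor under $U_\alpha=\ker\Phi_\alpha$. The action identifies $U_\alpha$ with $\Pic^0_C$, since over $\bar K$ both are the group of translations of the smooth locus $\mathbb A^1$; \textit{cf.}\ \cite{Que,Lang}. From the exact sequence $0\to U_\alpha\to\mathbb G_a^2\to\mathbb G_a\to0$ we get
\[
H^1(K,U_\alpha)=K/\Phi_\alpha(K\oplus K).
\]
We write $\omega_\alpha$ for the standard form, both on $U_\alpha$ and on its torsors. These forms correspond to each other under translations. The identity
\begin{equation}\label{eq:scale}
\Phi_{g\cdot\alpha}(gx,g^{q/p}y)=g^q\,\Phi_\alpha(x,y)
\end{equation}
identifies the curves given by $(\alpha,E)$ and $(g\cdot\alpha,g^qE)$, with $\omega_\alpha=g\,\omega_{g\cdot\alpha}$.

For $p=2$, the equation in the next lemma is that of \cite[Lemma~6.1]{KS}. We also need to follow the differential form.

\begin{lemma}\label{lem:jac}
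The regular completion of $U_\alpha$ has the Weierstrass equation
\begin{equation}\label{eq:W}
Y^2+X^3+(t\alpha_2^2+t^2\alpha_1^4)X+t\alpha_3^2=0,\qquad\text{resp.}\qquad
Y^2+X^3+t\alpha_2^3+t^2\beta_2^3=0,
\end{equation}
with standard form $\pm\omega_\alpha$. The group $U_\alpha$ determines $\alpha$ up to scaling by $K^\times$, and it has finitely many automorphisms over $K$.
\end{lemma}

\begin{proof}
For $p=2$ put $z=y/x$ and $\rho=(\alpha_2z+\alpha_3)/x$, so that $\rho=z^2+tx^2+t\alpha_1^2$ on $U_\alpha$. Then
\[
X=\rho+t\alpha_1^2,\qquad Y=\rho z+t\alpha_2x
\]
satisfy \eqref{eq:W}. One recovers $z,x$ from $\alpha_2z+\rho x=\alpha_3$ and $\rho z+t\alpha_2x=Y$, a linear system of determinant $\rho^2+t\alpha_2^2\neq0$. Since $d\rho=0$, differentiating the system gives $dY=(\rho^2+t\alpha_2^2)\,\omega_\alpha$, as required.

For $p=3$ put $\ell=\alpha_2x+\beta_2y$. The projective linear change
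\[
X=(t\beta_2^2x+\alpha_2^2y)/\ell,\qquad Y=(\alpha_2^3-t\beta_2^3)/\ell
\]
gives \eqref{eq:W}, and $d\ell=0$ gives $dX=-Y\omega_\alpha$.

For $p=2$, an isomorphism of Weierstrass curves $Y^2=X^3+AX+D$ replaces $(A,D)$ by $(A+\sigma^4,\,D+A\sigma^2+\sigma^6+\mu^2)$, followed by a scaling. By \eqref{eq:dec}, the shape of \eqref{eq:W} forces $\sigma=\mu=0$. For $p=3$, an isomorphism adds a cube to the constant term before scaling, and this cube must vanish. So all isomorphisms are scalings, and only finitely many scalings fix $\alpha$.
\end{proof}

\begin{remark}\label{rem:shift}
We may replace $t$ by $t'=t-\lambda^p$ with $\lambda\in k$. For $p=3$ put $y'=y+\lambda x$ and $\alpha'=(\alpha_2-\lambda\beta_2,\beta_2)$. For $p=2$ write $\lambda\alpha_2=\mu^2+t'\nu^2$ and put
\[
y'=y+\lambda x^2+(\lambda\alpha_1+\mu)x,\qquad
\alpha'=\bigl(\alpha_1+\nu,\ \alpha_2,\ \alpha_3+\alpha_2(\lambda\alpha_1+\mu)\bigr).
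\]
Then $\Phi_\alpha(x,y)$ equals $\Phi_{\alpha'}(x,y')$, formed with $t'$. The change preserves the standard form, and $(g\cdot\alpha)'=g\cdot\alpha'$. Where $t$ is \'etale, $\alpha'$ is integral, or minimal, exactly if $\alpha$ is.
\end{remark}

\section{Normalizing the constant term}\label{s:nf}

We adapt the finiteness argument of \cite[Lemmas~5.1 and~5.3]{KS}. Write $\Phi_\alpha=y^p+tx^q+\Psi$ and
\[
T(x,y)=\bigl(\Psi(x,y)_{[1]},\,\Psi(x,y)_{[0]}\bigr).
\]
Translation by $(x,y)$ replaces $E$ by $E+\Phi_\alpha(x,y)$. This has the form $t^{q-1}c^q$ if and only if
\begin{equation}\label{eq:T}
(1+T)(x,y)=-(E_{[1]},E_{[0]}).
\end{equation}
Over $k$, the map $T$ is a sum of a $p^{-1}$-linear and a $p^{-2}$-linear map.

\begin{lemma}\label{lem:semi}
Let $T$ be a sum of a $p^{-1}$-linear and a $p^{-2}$-linear endomorphism of a finite-dimensional $k$-vector space. Then $1+T$ is surjective with finite kernel.
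\end{lemma}

\begin{proof}
Write the coordinates as $z_i^{p^2}$. Then $1+T$ becomes a polynomial map with components $z_i^{p^2}+(\text{terms of lower degree})$. Such a map is finite, hence surjective.
\end{proof}

\begin{lemma}\label{lem:const}
A translation transforms $\Phi_\alpha+E=0$ into the shape \eqref{eq:nf}. If $K=k((t))$ and $\alpha,E$ are integral, then $c$ can be chosen integral.
\end{lemma}

\begin{proof}
Let $K=k(B)$. Let $D$ be a reduced divisor containing the poles of $t,\alpha,E$ and the zeroes of $dt$. Consider
\[
V=H^0(B,\cO(ND))\oplus H^0(B,\cO(\tfrac qpND)).
\]
For $(x,y)\in V$, the function $\Psi(x,y)$ is regular outside $D$, with poles of order at most $\frac qpN+O(1)$ as $N\to\infty$. The same holds for its three summands in \eqref{eq:dec}, because each local ring of $B$ is finite over its subring of $q$-th powers. So for large $N$ the space $V$ is stable under $T$ and contains $(E_{[1]},E_{[0]})$. Lemma~\ref{lem:semi} solves \eqref{eq:T}.

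Let $K=k((t))$. By \eqref{eq:scale} we may assume that $\alpha$ and $E$ are integral. By Hensel's lemma, $t^{qN}R\subset\Phi_\alpha(R\oplus R)$ for some $N$. It thus suffices to solve \eqref{eq:T} modulo $t^NR\oplus t^{qN/p}R$. For this, apply Lemma~\ref{lem:semi} to $T$ followed by truncation, on the space of pairs of polynomials of degrees less than $N$ and $qN/p$.
\end{proof}

\section{Singularity analysis}\label{s:sing}

In this section $R=k[[t]]$, $K=k((t))$, and $\alpha$ is minimal. We treat \eqref{eq:nf} according to whether or not $c$ is integral.

\subsection{Simple fibres}

\begin{lemma}\label{lem:soluble}
One has $t^{q-1}R\subset\Phi_\alpha(R\oplus R)$. In particular, \eqref{eq:nf} has a $K$-point if $c\in R$.
\end{lemma}

\begin{proof}
By Hensel's lemma, an additive polynomial over $R$ with a unit among its linear coefficients takes every value in $R$. If the coefficient of $y$ in $\Phi_\alpha$ has order $j\leq1$, apply this to $\Phi_\alpha(0,t^jy)/t^{2j}$. If the coefficient of $x$ has order $j\leq1$, apply it to $\Phi_\alpha(x,0)/t^j$. This settles $p=3$. If $p=2$ and $\ord\alpha_3=2$, use $\Phi_\alpha(tx,0)/t^3$.

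By minimality, there remains the case where $p=2$ and $\alpha_1$ is a unit. Let $j_0=\min(\ord\alpha_2,\ord\alpha_3)$ and consider
\[
\Phi_\alpha(t^jx,t^jy)/t^{2j}=y^2+t\alpha_1^2x^2+t^{2j+1}x^4+t^{-j}(\alpha_2y+\alpha_3x).
\]
For $0\leq j<j_0$ this takes every value modulo $t^2$: choose first $y\in k$, then $x\in k$. For $j=j_0$ it takes every value in $R$. By additivity, $\Phi_\alpha(R\oplus R)=R$.
\end{proof}

\subsection{Multiple fibres}
Suppose that $c$ has a pole of order $m\geq1$, and put $g=1/c$. By \eqref{eq:scale} the curve is given by the critical equation
\begin{equation}\label{eq:crit}
H=\Phi_{g\cdot\alpha}(x,y)+t^{q-1}=0 .
\end{equation}
For the Enriques case, the order of its standard form is found in \cite[Sections~9 and~10]{KS} by successive blow-ups. The substitution below plays the role of those blow-ups.

\begin{proposition}\label{prop:order}
On the curve \eqref{eq:crit} one has $r(\omega_{g\cdot\alpha})=-m$. On its Jacobian one has $r(\omega_\alpha)=0$.
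\end{proposition}

\begin{proof}
We substitute
\[
\begin{array}{lll}
t=x^2+x^{2m}X,& y=g\alpha_1x^2+x^{2m+1}X+x^{3m}Y&\quad(p=2),\\[2pt]
t=x^3+x^{3m}Y,& y=x^2+x^{2m}X&\quad(p=3).
\end{array}
\]
The first equation defines a threefold in $\operatorname{Spec}R[x,X,Y]$. At the origin $o$ it is regular with parameters $x,X,Y$, and $t/x^p$ and $\varepsilon=g/x^{pm}$ are units there. Expanding gives $H=x^{6m}\tilde H$, where
\begin{align*}
\tilde H&=Y^2+X^3+\varepsilon^2(\alpha_2x+\alpha_1^2x^2)X+\varepsilon^3(\alpha_3x+\alpha_1\alpha_2x^2)+\varepsilon^2\alpha_2x^mY&&(p=2),\\
\tilde H&=Y^2+X^3+\varepsilon^2(\alpha_2x+\beta_2x^2+\beta_2x^{2m}X)&&(p=3).
\end{align*}
Let $V$ be a small affine neighbourhood of $o$ in $\{\tilde H=0\}$. Its generic fibre is open in $C$. Its special fibre is $pF_0$, where $F_0=\{x=0\}$ is open in the cuspidal cubic $Y^2+X^3=0$. So $V$ is regular away from $o$, and hence normal. The substitution $(x,X,Y)\mapsto(x,t,y)$ has Jacobian determinant $\pm x^{5m}$. By adjunction,
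\begin{equation}\label{eq:ordF0}
\ord_{F_0}(\omega_{g\cdot\alpha})=5m-6m=-m .
\end{equation}
It remains to show that $F_0$ is not contracted on the minimal model.

We claim that $o$ is at worst a rational double point. We use the criteria of \cite[\S24]{Lip}, valid in all characteristics. A normal double point is rational in each of the following cases: its quadratic part is not a square (type $A$); its quadratic part is $Y^2$ and its cubic part modulo $Y$ is not a cube (type $D$); or, up to non-zero coefficients and terms of higher weight, it is $Y^2+X^3+x^4$, $Y^2+X^3+x^3X$ or $Y^2+X^3+x^5$ (types $E_6,E_7,E_8$). As $t$ is a unit times $x^p$, minimality leaves the following cases.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c|c}
p&\text{Conditions}&\text{Decisive term}&\text{Type}\\ \hline
2&\ord\alpha_3=0&x&\text{regular}\\
&\ord\alpha_3\geq1,\ \ord\alpha_2=0&xX&A\\
&\ord\alpha_2,\ord\alpha_3\geq1,\ \text{and }\ord\alpha_1=0\text{ or }\ord\alpha_3=1&x^2X\text{ or }x^3&D\\
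&\ord\alpha_1\geq1,\ \ord\alpha_2=1,\ \ord\alpha_3\geq2&x^3X&E_7\\
&\ord\alpha_1\geq1,\ \ord\alpha_2\geq2,\ \ord\alpha_3=2&x^5&E_8\\ \hline
3&\ord\alpha_2=0&x&\text{regular}\\
&\ord\alpha_2\geq1,\ \ord\beta_2=0&x^2&A\\
&\ord\alpha_2=1,\ \ord\beta_2\geq1&x^4&E_6\\
&\ord\alpha_2\geq2,\ \ord\beta_2=1&x^5&E_8
\end{array}
\]
In the third row the cubic part is $X^3+\mu x^2X+\nu x^3$ with $(\mu,\nu)\neq(0,0)$, which is not a cube. This proves the claim.

Let $\tilde V$ be the minimal resolution of $V$. Among the regular projective models of $C$ which contain $\tilde V$ as an open subscheme, choose one with the fewest fibre components. Let $\bar F_0$ be the closure of the strict transform of $F_0$. If $o$ is regular, then $\bar F_0$ is singular. Otherwise, the maximal ideal of $o$ pulls back to $\cO(-Z)$, where $Z$ is the fundamental cycle \cite{Art}. Then the fibre contains $p(\bar F_0+Z)$, and $Z\cdot\bar F_0$ is the multiplicity $2$ of the cusp. Intersecting $\bar F_0$ with the fibre gives $\bar F_0^2\leq-2$.

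In both cases $\bar F_0$ is not a $(-1)$-curve, and the curves above $o$ are $(-2)$-curves. A $(-1)$-curve would therefore be disjoint from $\tilde V$ and could be contracted, contrary to our choice. So the chosen model is $\cX$. Its fibre has multiplicity $p$ by Proposition~\ref{prop:critical}, and \eqref{eq:ordF0} gives $r(\omega_{g\cdot\alpha})=-m$.

For the Jacobian, the same table applies to \eqref{eq:W}, with $t$ in place of $x$. Thus the Weierstrass model has at worst a rational double point, and $r(\omega_\alpha)=0$ by Lemma~\ref{lem:jac}.
\end{proof}

\begin{corollary}\label{cor:local}
The map $c\mapsto t^{q-1}c^q$ induces an isomorphism $K/R\cong H^1(K,U_\alpha)$. The conductor $\max(0,-\ord c)$ only depends on the curve. For $0\neq g\in R$, the curve $\Phi_{g\cdot\alpha}+E=0$ has the following properties.
\begin{enumerate}
\item Its conductor is at most $\ord g$ if and only if $E\in R+\Phi_{g\cdot\alpha}(K\oplus K)$.
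\item If $t\mid g$ and $t^{q-1}\mid E$, then its conductor equals $\ord g$ if and only if $t^q\nmid E$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map is additive, and it is surjective by Lemma~\ref{lem:const}. Its kernel is $R$ by Lemma~\ref{lem:soluble} and Proposition~\ref{prop:critical}. By Propositions~\ref{prop:critical} and~\ref{prop:order}, the conductor is $0$ for a simple fibre, and otherwise it is the least $j$ for which $\cO_{jF}(F)$ is non-trivial.

Part (i) follows from \eqref{eq:scale} and the integral case of Lemma~\ref{lem:const}. For (ii), write $E=\delta t^{q-1}+t^qE'$ with $\delta\in k$ and $E'\in R$. The class of $t^qE'$ has conductor less than $\ord g$, by (i) applied to $g/t$. The class of $\delta t^{q-1}$ corresponds to $c=\delta^{1/q}/g$.
\end{proof}

\section{Proof of Theorem~\ref{thm:base}}

Equation \eqref{eq:nf} is provided by Lemmas~\ref{lem:queen} and~\ref{lem:const}. Minimal regular models and their cohomology commute with completion at $b$. So the independence of $m_b$ and parts (i) and (ii) follow from Corollary~\ref{cor:local} and Propositions~\ref{prop:critical} and~\ref{prop:order}, there being no torsion at simple fibres.

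For (iii), fix a non-zero invariant form $\eta$ on $\Pic^0_C$. By translation it induces a generator $\eta_C$ of $H^0(C,\omega_C)$. On $J$ we have $\Div(\eta)=f_J^*D$ with $\cO(D)\cong\mathcal L$. Take an equation with $t$ a uniformizer and $\alpha$ minimal at $b$, and write $\eta=u\,\omega_\alpha$. Then $\eta_C=u\,\omega_\alpha$ as well, and $u$ is a local equation of $D$ by Proposition~\ref{prop:order}.

If $m_b=0$, then the torsor is trivial over the completion, so $r(\omega_\alpha)=0$ on $S$. If $m_b>0$, then $\omega_\alpha=g\,\omega_{g\cdot\alpha}$ gives $r(\omega_\alpha)=pm_b-m_b$. Hence
\[
\Div(\eta_C)=f^*D+(p-1)\sum_bm_bF_b ,
\]
which is the formula for $\omega_S$.

Let $\mathcal T$ be the torsion of $R^1f_*\cO_S$. The formula and (ii) show that $f_*\omega_{S/B}$ has degree $\deg\mathcal L+\length\mathcal T$. By relative duality it is dual to $R^1f_*\cO_S/\mathcal T$. Therefore
\[
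\chi(\cO_S)=\chi(\cO_B)-\chi(R^1f_*\cO_S)=\deg f_*\omega_{S/B}-\length\mathcal T=\deg\mathcal L .
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{s:pf}

Let $K=k(t)$. Both \eqref{eq:nf2} and \eqref{eq:nf3} read $\Phi_{g\cdot\alpha}+t^{q-1}c^q=0$.

\subsection{Homogenization}\label{ss:hom}
Given a quasi-elliptic fibration, scale $\alpha$ so that it is minimal at all $b\in k$. Let $\chi$ be the least integer such that each entry of weight $i$ has degree at most $i\chi-1$. Then $\chi\geq1$, and $\alpha$ satisfies condition (i) of the theorem. Let $g\neq0$ be a form of degree $n$. Put $d=\chi+n-1\geq0$ and
\[
(d',N)=(2d+1,\,4d+2)\quad(p=2),\qquad (d',N)=(d,\,3d+1)\quad(p=3).
\]
If $x,y$ have degrees $d,d'$, then $\Phi_{g\cdot\alpha}+t^{q-1}c^q$ homogenizes in degree $N$ to
\[
y^2+stx^4+stg^2\alpha_1^2x^2+g^2\alpha_2y+g^3\alpha_3x+s^3t^3c^4,
\]
resp.
\[
sy^3+tx^3+g^2(\alpha_2x+\beta_2y)+s^2t^2c^3 .
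\]
The shape is symmetric in $s$ and $t$, up to exchanging $x$ and $y$ for $p=3$. Together with Remark~\ref{rem:shift}, this makes Section~\ref{s:sing} available at every point of $\PP^1$. For $g=1$, the form $\omega_\alpha$ is $\pm t^{-\chi}$ times the standard form of the chart at $\infty$. Hence $\mathcal L\cong\cO(\chi)$.

\subsection{Bounding the conductor}

\begin{lemma}\label{lem:global}
A torsor under $U_\alpha$ has conductor at most $\Div(g)$ if and only if it is given by $\Phi_{g\cdot\alpha}+t^{q-1}c^q=0$ for a form $c$ of degree $d-1$. Only finitely many $c$ give the trivial torsor.
\end{lemma}

\begin{proof}
The condition is sufficient by Corollary~\ref{cor:local}(i). Conversely, let $\Phi_{g\cdot\alpha}+E=0$ have conductor at most $\Div(g)$. We regard $\Phi_{g\cdot\alpha}$ as an additive map of sheaves $\cO(d)\oplus\cO(d')\to\cO(N)$. By Corollary~\ref{cor:local}(i), each pole of $E$ can be removed by a local translation. Since $H^1(\cO(d)\oplus\cO(d'))=0$, there is $(x,y)\in K\oplus K$ with the principal parts of these translations and no other poles. After translating by it, $E$ is a form of degree $N$.

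For any form $h$ of degree $N$, the components $h_{[0]},h_{[1]},h_{[2]}$ are polynomials of degrees at most $d',d,d-1$. So $V=H^0(\cO(d)\oplus\cO(d'))$ is stable under $T$ and contains $(E_{[1]},E_{[0]})$. Solving \eqref{eq:T} in $V$ by Lemma~\ref{lem:semi} gives the required equation.

Finally, suppose that $t^{q-1}c^q=\Phi_{g\cdot\alpha}(x,y)$. If $(x,y)$ has a pole at $t=0$, then $y^p+tx^q$ has a pole of higher order than each other term, which is impossible. The same argument applies at all points by Section~\ref{ss:hom}. So $(x,y)$ lies in the finite kernel of $1+T$ on $V$.
\end{proof}

\subsection{Conclusion of the proof}
Let $b\in k$ be a root of $g$. Put $\pi=t-b$, $\lambda=b^{1/p}$ and $\gamma=c(b)$. We translate by
\[
(x_0,y_0)=\bigl(\lambda\gamma,\ (\lambda\gamma^2+\lambda^2g'(b)\alpha_1(b)\gamma)\pi\bigr)\quad(p=2),\qquad
(x_0,y_0)=(\lambda\gamma,\ \lambda^2\gamma)\quad(p=3).
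\]
We have $c^q\equiv\gamma^q \bmod \pi^q$. Moreover $tx_0^4+t^3\gamma^4=t\gamma^4\pi^2$ for $p=2$, and $y_0^3+tx_0^3+t^2\gamma^3=\gamma^3\pi^2$ for $p=3$. Adding the remaining terms, we find
\[
\Phi_{g\cdot\alpha}(x_0,y_0)+t^{q-1}c^q\equiv\delta_b\,\pi^{q-1}\mod\pi^q ,
\]
with $\delta_b$ as in \eqref{eq:delta}. By Corollary~\ref{cor:local}(ii), $m_b=\ord_b(g)$ if and only if $\delta_b\neq0$. The same holds at $\infty$ by symmetry.

Thus condition (iii) says exactly that the conductor is $\Div(g)$. Given a fibration, choose $g$ accordingly; then Lemma~\ref{lem:global} provides the normal form. Conversely, each normal form defines a quasi-elliptic fibration by Lemma~\ref{lem:queen}, and its invariants are given by Theorem~\ref{thm:base} with $\mathcal L\cong\cO(\chi)$.

The conductor determines $g$ up to a constant. By Lemma~\ref{lem:jac} and minimality, the Jacobian determines $\alpha$ up to a constant. The curve determines its class in $H^1(K,U_\alpha)$ up to the finitely many automorphisms of $U_\alpha$. By Lemma~\ref{lem:global}, this leaves finitely many $c$. \qed

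\begin{remark}\label{rem:KS}
Condition (iii) cannot be replaced by the coprimality of $c$ and $g$, which is the condition in \cite[Theorem~1.2]{KS}. Take $p=2$, $\alpha=(0,0,s^2)$, $g=s(s+t)$ and $c=t$, that is,
\[
y^2=tx^4+(t+1)^3x+t^7 .
\]
Then $\delta_1=0$, so the only multiple fibre is the tame fibre at $\infty$, and $K_S\sim-F_\infty$. This is not an Enriques surface. The issue does not affect \cite[Theorem~1.1]{KS}, where the roots of $g$ lie at $0$ and $\infty$.
\end{remark}

\section{Proof of Theorem~\ref{thm:torsors}}\label{s:torsors}

Part (ii) is Lemma~\ref{lem:global}, together with the fact that each $\delta_b$ is a non-zero polynomial in $c(b)$. Note that $c$ has non-negative degree as soon as $n\geq1$.

For (i), every local conductor occurs by Corollary~\ref{cor:local}. So it suffices to realize any collection of local torsors, almost all trivial, by a global one. This belongs to Ogg--Shafarevich theory (\textit{cf.}\ \cite{Lang}, \cite[Section~6]{Dol}), and we include a short argument.

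Let $\mathbf A$ be the ring of ad\`eles of $K=k(B)$, and let $\mathbf A(D)$ consist of the ad\`eles with poles bounded by $D$. By Hensel's lemma, $\mathbf A(D)\subset\Phi_\alpha(\mathbf A\oplus\mathbf A)$ for some divisor $D$. The quotient $\mathbf A/(K+\mathbf A(D))=H^1(B,\cO(D))$ is finite-dimensional. The linear part of $\Phi_\alpha$ is non-zero, so it maps some finite-dimensional subspace $V\subset\mathbf A\oplus\mathbf A$ onto this quotient. Then $\Phi_\alpha\colon V\to H^1(B,\cO(D))$ is a homomorphism of vector groups with surjective differential, hence it is surjective. Therefore $\mathbf A=K+\Phi_\alpha(\mathbf A\oplus\mathbf A)$, as required. \qed

\section{Proof of Theorem~\ref{thm:enr}}

The characteristic is now arbitrary. Let $f\colon S\to\PP^1$ be a genus one fibration on an Enriques surface, and let $K=k(t)$. We use the following standard facts from \cite{CD}; see also \cite[Section~2]{KS}. If $K_S\not\sim0$ (the \emph{tame case}), then $f$ has exactly two multiple fibres $2F,2F'$, which we place at $0,\infty$. If $K_S\sim0$ (the \emph{wild case}), then $p=2$ and there is exactly one multiple fibre $2F$, which we place at $0$; here $\cO_F(F)\cong\omega_F$ is trivial. In both cases $F$ is primitive in the unimodular lattice $\Num(S)$.

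We use the notation of Section~\ref{s:basics} at $F$. In the tame case, everything said about $F$ also applies to $F'$.

\subsection{The function $x$}
There is a divisor $\Gamma$ with $\Gamma\cdot F=1$. By Riemann--Roch it becomes effective after adding a multiple of $F$. Choose an effective one of least degree with respect to an ample divisor. It has no vertical components, so it is an integral bisection. Adjunction gives $\Gamma^2\geq-2$. Also $\Gamma^2\leq0$, since otherwise $\Gamma-F$ would be effective by Riemann--Roch. Thus $\Gamma^2=2-2e$ with $e\in\{1,2\}$. If there is a smooth rational bisection, we take it for $\Gamma$ instead, and then $e=2$.

Since $h^0(\Gamma+eS_\infty)\geq e+2$, there is a section $x$ of $\cO(\Gamma+eS_\infty)$ outside $\langle1,t,\dots,t^e\rangle$. The sections on a half-fibre form a line by Lemma~\ref{lem:van}(ii). After subtracting multiples of $1$ and $t^e$, we may thus assume that $x$ vanishes on each half-fibre.

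The restriction of $x$ to $\Gamma$ is a non-zero section of a line bundle of degree $\Gamma^2+2e=2$. In the tame case it vanishes on $\Gamma\cap F$ and $\Gamma\cap F'$. In the wild case, $x$ induces a non-zero section of $\cO_F(\Gamma-v(x)F)\cong\cO_F(\Gamma)$. This vanishes at $\pp$, so $\pol(x)>v(x)\geq1$. In either case all zeroes on $\Gamma$ are accounted for, and
\[
v(x)=1,\qquad m:=\pol(x)=\begin{cases}1&\text{in the tame case},\\2&\text{in the wild case}.\end{cases}
\]

Let $B^\circ\subset\PP^1$ be the locus of simple fibres. Over $B^\circ$, the function $x$ (or $x/t^e$ near $\infty$) maps each fibre onto $\PP^1$. Hence we have the following criterion:
\begin{equation}\label{eq:gauss}
\parbox{0.85\textwidth}{for $\varphi_i\in K$, the sum $\sum_{i\leq j}\varphi_ix^i$ is a section of $\cO(j\Gamma+NS_\infty)$ over $B^\circ$ if and only if each $\varphi_i$ is a section of $\cO((N-ie)\infty)$ over $B^\circ$.}
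\end{equation}

Near $F$, the role of $x^2$ is taken by a section $\xi$ of $\cO(2\Gamma-2mF)$ with the same polar part as $x^2$. In the tame case, let $\xi=x^2$. In the wild case, $\xi=x^2+\varphi_1x+\varphi_0$ exists because $H^1(\cX,\cO(\Gamma-4F))=0$. As $v(\varphi_1x+\varphi_0)=2$, we have $\ord\varphi_0=1$ and $\ord\varphi_1\geq1$. Discarding multiples of $t^2$ and rescaling $t$, we get $\xi=x^2+\lambda tx+t$.

In both cases the restriction of $\xi/t^m$ to $\Theta$ has a double pole at $\pp$, so it is transcendental over $k$. Since $v(x)$ is odd, it follows that
\begin{equation}\label{eq:val}
v\Bigl(\sum_{i=0}^{1}\sum_{j}\varphi_{ij}x^i\xi^j\Bigr)=\min_{i,j}\,(2\ord\varphi_{ij}+i+2mj)\qquad(\varphi_{ij}\in K).
\end{equation}

\subsection{The function $y$}
Put
\[
M=2\Gamma+(e+3)S_\infty-\begin{cases}3F+3F'&\text{in the tame case},\\5F&\text{in the wild case}.\end{cases}
\]
Then $M^2=8$, resp.\ $12$. Since $R^1f_*\cO(M)$ is torsion, the rank $4$ bundle $\mathcal N=f_*\cO(M)$ has $\chi(\mathcal N)\geq5$, resp.\ $7$. By \eqref{eq:gauss} and \eqref{eq:val}, the combinations of $\xi,x,1$ form the subbundle
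\[
\mathcal N_0\cong\cO(1-e)\oplus\cO(1)\oplus\cO(e-1),\qquad\text{resp.}\qquad\cO(2-e)\oplus\cO(1)\oplus\cO(e).
\]
It has $H^1(\mathcal N_0)=0$ and $\chi(\mathcal N_0)=4$, resp.\ $6$. So the line bundle $\mathcal N/\mathcal N_0$ has non-negative degree and is generated by global sections of $\mathcal N$.

By Lemma~\ref{lem:van}(ii), the stalk of $\mathcal N$ at $0$ surjects onto the plane $H^0(F,\cO_F(M))$. The stalk of $\mathcal N_0$ maps onto the line spanned by the global section $t^mx$. We conclude that
\begin{equation}\label{eq:surj}
H^0(S,\cO(M))\longrightarrow H^0(F,\cO_F(M))\quad\text{is surjective.}
\end{equation}

Any $y\in H^0(S,\cO(M))$ outside $K(x)$ gives, by Riemann--Roch on the generic fibre, an equation
\[
y^2+P(x)y=Q(x),\qquad\deg P\leq2,\quad\deg Q\leq4 .
\]
If $k(S)/K(x)$ is inseparable, then $P=0$ and $Q=y^2$. Otherwise the covering involution extends to the minimal surface $S$. It preserves $\Gamma$ and each fibre, hence also $M$ and $v$, and $-P,-Q$ are the trace and norm of $y$. In either case
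\begin{equation}\label{eq:PQ}
P\in H^0(S,\cO(M)),\qquad Q\in H^0(S,\cO(2M)).
\end{equation}

\subsection{Tame case}
Near $F$, the horizontal zero divisor $\Gamma'\sim\Gamma-F$ of $x$ meets $\Theta$ in a point $\pp'$, and $\pp'\neq\pp$ by \eqref{eq:pol}. By Lemma~\ref{lem:van}(ii), applied to $\Gamma$ and to $\Gamma'$, neither point is a base point of $\cO_F(M)$. By \eqref{eq:surj}, a general section $y$ of $\cO(M)$ vanishes neither at $\pp,\pp'$ nor at the two corresponding points of $F'$.

On $\Theta$, the function $z=y/(tx)$ then has simple poles at $\pp$ and $\pp'$, whereas $x^2/t$ has divisor $2\pp'-2\pp$. By \eqref{eq:val}, the residue field of $v$ on $K(x)$ is $k(x^2/t)$, so $y\notin K(x)$. Now \eqref{eq:gauss}, \eqref{eq:val} and \eqref{eq:PQ} give exactly the shape \eqref{eq:tame}. Dividing by $t^2x^2$ and restricting to $\Theta$, we obtain
\[
z^2+m_1(0)z=a_{4-2e}(0)\,\frac{x^2}{t}+c_2(0)+h_{2e}(0)\,\frac{t}{x^2}.
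\]
The poles at $\pp$ and $\pp'$ force $a_{4-2e}(0)h_{2e}(0)\neq0$. The same argument on $F'$ gives the condition on the degrees.

\subsection{Wild case}
The section $x\xi$ of $\cO_F(3\Gamma-5F)$ vanishes at $\pp$, because the section $x$ of $\cO_F(\Gamma-F)$ does. So it lies in $H^0(F,\cO_F(M))$, and by \eqref{eq:surj} it lifts to some $y\in H^0(S,\cO(M))$. Then $w=y+x\xi$ has $v(w)\geq6$, and \eqref{eq:val} shows that $y\notin K(x)$. We have
\[
w^2+Pw=Q',\qquad Q'=Q+x\xi P+x^2\xi^2 .
\]
The argument for \eqref{eq:PQ}, applied to $w$, gives $v(P)\geq6$ and $v(Q')\geq12$. Hence $P=tl\xi+t^3(m_0x+n_e)$ with $\deg l\leq2-e$. Using $x^2=\xi+\lambda tx+t$, we find
\begin{equation}\label{eq:Q'}
Q'=\bigl(\xi^3+t^3m_0x^2\xi\bigr)+t(\lambda+l)x\xi^2+\bigl(Q+t\xi^2+t^3n_ex\xi\bigr).
\end{equation}
The first bracket has $v\geq12$, and the last has degree at most $4$ in $x$. By \eqref{eq:val}, the condition $v(Q')\geq12$ means that $l(0)=\lambda$ and that the last bracket is a combination of $t^2\xi^2$, $t^4x\xi$, $t^4\xi$, $t^6x$, $t^6$ with integral coefficients. With the degree bounds from \eqref{eq:gauss} and \eqref{eq:PQ}, this is \eqref{eq:wild}.

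\subsection{The converse}
Suppose that \eqref{eq:tame} or \eqref{eq:wild} defines a genus one curve, and let $S\to\PP^1$ be the associated fibration. Write $K_S\equiv\kappa S_\infty$ with $\kappa\in\mathbb Q$.

The equation is also integral in the coordinates $(1/t,\,x/t^e,\,y/t^{e+3})$, and the standard forms of the two charts differ by the factor $t^{-3}$. Let $n_b$ be the multiplicity of the fibre at $b$, and let $r_b=r(\omega)$ for the standard form $\omega$ of a chart containing $b$. Then
\[
\kappa=-2+3+\sum_br_b/n_b .
\]
The form $\omega$ generates the relative dualizing sheaf of the chart. It thus has non-positive order along each fibre component of the normalization, and $r_b\leq0$ by \eqref{eq:discr}.

Equation \eqref{eq:tame} is critical at $0$ and $\infty$. By Proposition~\ref{prop:critical}, both fibres are double and $r_0,r_\infty\leq-1$.

Equation \eqref{eq:wild} is critical at $0$, so $n_0=2$. Substitute
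\[
t=(x^2+x^4X)/(1+\lambda x),\qquad y=x^5X+x^6Y,
\]
so that $\xi=x^4X$ and $w=y+x\xi=x^6Y$. By the identity \eqref{eq:Q'}, the equation $w^2+Pw+Q'$ becomes divisible by $x^{12}$, and modulo $x$ the quotient is a Weierstrass cubic in $X,Y$. So $x=0$ defines a prime divisor $E$ with $\ord_E(t)=2$. The Jacobian determinant is a unit times $x^{10}$, whence $\ord_E(\omega)=-2$. By \eqref{eq:discr} we get $r_0\leq-2$, and the fibre is wild by Proposition~\ref{prop:critical}.

In both cases $\kappa\leq0$. On the other hand, the canonical bundle formula \cite[Theorem~2]{BM2} expresses $\kappa$ as $\chi(\cO_S)-2$ plus a contribution from each multiple fibre. This contribution is $1-1/n_b$ for a tame fibre and at least $1$ for a wild one. Hence
\[
\chi(\cO_S)-1\leq\kappa\leq0 .
\]
If $\chi(\cO_S)>0$, then $\chi(\cO_S)=1$ and $K_S\equiv0$, so $S$ is an Enriques surface. Otherwise it is not.

Finally, $\chi(\cO_S)=\chi(\cO_J)$ for the relative Jacobian $J$, by \cite[Section~5.3]{CD} in the elliptic case and by Theorem~\ref{thm:base} in the quasi-elliptic case. The Weierstrass coefficient of $J$ of weight $i$ is a form of degree $i\chi(\cO_J)$. So $\chi(\cO_J)\leq0$ exactly if these coefficients are constant, that is, if $J$ is the product of $\PP^1$ with an elliptic curve. \qed

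\end{document}
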